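\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\hE}{\hat{\mathcal E}}
\newcommand{\hF}{\hat{\mathcal F}}
\newcommand{\hK}{\hat{\mathcal K}}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\mN}{\mathbb N}
\newcommand{\mC}{\mathbb C}
\newcommand{\mL}{\mathbb L}
\newcommand{\bd}{\mathbf d}
\newcommand{\bk}{\mathbf k}
\newcommand{\Ddf}{D^\triangledown}
\newcommand{\gmod}{\text{-}\mathrm{gmod}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Id}{Id}

\begin{document}
\title[Jones-Wenzl projector and BGG reciprocity]{Categorifying the Jones-Wenzl projector by BGG reciprocity}
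\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Jones-Wenzl projector, category $\cO$, BGG reciprocity, Euler characteristic, categorification}

\begin{abstract}
We give a short proof of the theorem of Frenkel, Stroppel and Sussan that a quotient functor on graded category $\cO$ and its derived left adjoint categorify the two factors of the Jones-Wenzl projector, for an arbitrary tensor product $V_{d_1}\otimes\cdots\otimes V_{d_r}$. The projection is read off from the embedding of Verma modules attached to a simple root. The inclusion and the standard basis then follow from BGG reciprocity. The fractional Euler characteristics of proper standard modules and the characterization of the categorified projector are short consequences.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
The tensor power $V_1^{\otimes n}$ of the two-dimensional representation of $\cU_q(\mathfrak{sl}_2)$ is categorified by graded singular blocks of category $\cO$ for $\mathfrak{gl}_n$, \cite{BFK}, \cite{FKS}. Every tensor product $V_\bd=V_{d_1}\otimes\cdots\otimes V_{d_r}$ of irreducible representations with $d_1+\cdots+d_r=n$ is a summand of it, by means of intertwiners
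$$\pi:\ V_1^{\otimes n}\longrightarrow V_\bd,\qquad \iota:\ V_\bd\longrightarrow V_1^{\otimes n}.$$
The composite $\iota\pi$ is a tensor product of Jones-Wenzl projectors. The Categorification theorem of Frenkel, Stroppel and Sussan, \cite[Theorem 46]{FSS}, lifts $\pi$ to a quotient functor $\hat\pi$, lifts $\iota$ to its derived left adjoint $\mL\hat\iota$, and lifts the standard basis of $V_\bd$ to standard modules. The categorifications of $3j$-symbols and networks in that paper are built on it. We reprove all five of its assertions as Theorem~\ref{main}; one grading shift has to be corrected, see Remark~\ref{conventions}.

The original proof computes $\hat\pi$ on simple modules and $\mL\hat\iota$ on standard modules. The first computation needs the identification of simple modules with the dual canonical basis, and the Frenkel-Khovanov theorem on the behaviour of this basis under $\pi$. The second needs the structure of standard modules. They are realized by parabolic induction, shown to be acyclic by the theory of properly stratified categories, and given Verma flags by translation to a regular block. Their graded classes are obtained together with their endomorphism rings, for which Soergel's endomorphism theorem is used.

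All of these steps can be dropped if one computes $\hat\pi$ on \emph{Verma} modules and $\mL\hat\iota$ on \emph{projective} modules. The embedding
$$M(\ldots01\ldots)\langle1\rangle\hookrightarrow M(\ldots10\ldots)$$
becomes an isomorphism under $\hat\pi$ whenever the two displayed entries belong to the same tensor factor. This is the formula for $\pi$. BGG reciprocity turns the same statement into the assertion that the relevant projective modules have classes in the image of $\iota$. This is the formula for $\iota$, since on projective modules there is nothing to derive. Finally, a standard module is the image of the top part of a Verma flag.

The facts about graded category $\cO$ which we import are (O1)--(O3) in Section~\ref{sec:O}. None of them involves $\bd$ or the quotient category. The first two are triangularity and BGG reciprocity. The third is a basic property of the Koszul grading and, like the existence of that grading, ultimately rests on the Kazhdan-Lusztig theorem. We use it only to see that the embedding above has degree one.

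That Verma modules in one parabolic orbit become isomorphic in such a quotient is a known phenomenon, and we make no claim to it. It occurs for Whittaker modules in \cite{Ba}, in Sartori's categorification for $\mathfrak{gl}(1|1)$ \cite{Sa}, and in the categorification of $q$-symmetrizers by Chen, Cheng and Mazorchuk \cite{CCM}. Sartori also builds standard modules from a part of a Verma flag. The last two papers, like the extension to $\mathfrak{sl}_k$ in \cite{SaS}, develop the stratified structure of the quotient. Our point is that this one fact, together with reciprocity, already gives the theorem. The setting for infinite complexes, including Lemma~\ref{resolution}, is due to Achar and Stroppel \cite{AS}; we include a direct proof of what we need. Categorified projectors in other settings are constructed in \cite{CK}, \cite{Ro} and \cite{We}.

\subsection*{Organization of the paper}
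Part I fixes notation and collects the background. Part II states and proves the theorem. Part III is not needed for the proof. It derives two companion results of \cite{FSS}, on fractional Euler characteristics and on the uniqueness of the projector.

\section*{Part I}
\section{Projection and inclusion for $\cU_q(\mathfrak{sl}_2)$}
We work over $\mZ((q))=\mZ[[q]][q^{-1}]$, with the balanced quantum numbers $[k]=(q^k-q^{-k})/(q-q^{-1})$ and their factorials and binomial coefficients. Fix $\bd=(d_1,\ldots,d_r)\in\mZ_{\geq0}^r$ with sum $n$. The completion $\hat V_\bd$ of $V_\bd$ is the free $\mZ((q))$-module on the \emph{standard basis} $v_\bk=v_{k_1}\otimes\cdots\otimes v_{k_r}$, where $0\leq k_i\leq d_i$. In particular $\hat V_1^{\otimes n}$ has the basis $v_a$, $a\in\{0,1\}^n$.

Cut $\{1,\ldots,n\}$ into consecutive \emph{segments} of lengths $d_1,\ldots,d_r$. The \emph{type} $\bar a=(k_1,\ldots,k_r)$ of $a\in\{0,1\}^n$ records the number of ones in each segment. Let $b(a)$ be the number of pairs $i<j$ in a common segment with $a_i>a_j$. We call $a$ \emph{sorted} if $b(a)=0$. There is exactly one sorted sequence of each type, and $a^-$ denotes the one of type $\bar a$. The letters $x,y,z$ always denote sorted sequences.

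\begin{definition}
The \emph{inclusion} and the \emph{projection} are given by
\begin{equation}\label{maps}
\iota(v_\bk)=\sum_{\bar a=\bk}q^{b(a)}v_a,\qquad
\pi(v_a)=\frac{q^{b(a)}}{\beta_{\bar a}}\,v_{\bar a},
\end{equation}
where
$$\beta_\bk=\sum_{\bar a=\bk}q^{2b(a)}=\prod_{i=1}^rq^{k_i(d_i-k_i)}\genfrac{[}{]}{0pt}{}{d_i}{k_i}.$$
\end{definition}

These are the intertwiners $\iota_{d_1}\otimes\cdots\otimes\iota_{d_r}$ and $\pi_{d_1}\otimes\cdots\otimes\pi_{d_r}$ of \cite[Definition 2]{FSS}. The polynomial $\beta_\bk$ has constant term $1$, so it is a unit of $\mZ((q))$. Clearly $\pi\iota=\mathrm{id}$.

We order both sequences and types by dominance: $c\leq a$ if the total sums agree and $c_1+\cdots+c_j\leq a_1+\cdots+a_j$ for all $j$. Then $c\leq a$ implies $\bar c\leq\bar a$.

\section{Euler characteristics of infinite complexes}
Let $R$ be a finite dimensional non-negatively graded $\mC$-algebra with $R_0$ semisimple. Let $R\gmod$ be its category of finite dimensional graded modules, with morphisms of degree zero. The shift $\langle1\rangle$ raises degrees by one and acts as $q$ on the Grothendieck group. Extending scalars to $\mZ((q))$ gives the \emph{completed Grothendieck group} $\hat K(R)$, which is free of finite rank. For $f=\sum f_jq^j\in\mN[q,q^{-1}]$ we write $f\cdot M=\bigoplus_jM\langle j\rangle^{\oplus f_j}$. All functors are $\mC$-linear and commute with shifts.

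Let $o(M)$ be the lowest degree occurring in $M$, with $o(0)=\infty$. As in \cite{AS} and \cite{FSS}, let $\Ddf(R)$ be the full subcategory of $D^-(R\gmod)$ of all $X$ such that $o(H^iX)\to\infty$ as $i\to-\infty$. Such an $X$ has the class
$$[X]=\sum_i(-1)^i[H^iX]\in\hat K(R).$$
Call a bounded above complex $Q$ \emph{convergent} if $o(Q^i)\to\infty$ as $i\to-\infty$. It is then finite dimensional in each internal degree. Hence it lies in $\Ddf(R)$ and $[Q]=\sum_i(-1)^i[Q^i]$.

\begin{lemma}\label{resolution}
Every $X\in\Ddf(R)$ is isomorphic to a convergent complex of projective modules.
\end{lemma}

\begin{proof}
Represent $X$ by a bounded above complex $Q$ of projectives which is minimal, that is $dQ\subseteq R_{>0}Q$. Let $u\in Q^i$ be a non-zero element of degree $o(Q^i)$. It is not in $R_{>0}Q^i$, so it is not a boundary. Thus either $u$ gives a non-zero cohomology class, or $0\neq du\in R_{>0}Q^{i+1}$. Therefore $o(Q^i)\geq\min\{o(H^iX),\,o(Q^{i+1})+1\}$, and by iteration
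$$o(Q^i)\geq\min_{t\geq i}\ \bigl(o(H^tX)+t-i\bigr).$$
For any bound, only finitely many $o(H^tX)$ lie below it. So the right hand side tends to $\infty$ as $i\to-\infty$.
\end{proof}

\section{The graded category $\cO$}\label{sec:O}
View $a\in\{0,1\}^n$ as a weight of $\mathfrak{gl}_n$, and let $\rho$ be the half-sum of the positive roots. Let $M(a)$ be the Verma module of highest weight $a-\rho$, let $L(a)$ be its simple quotient, and let $P(a)$ be its projective cover in $\cO$. The sequences with $k$ ones label the simple modules of one block. The basic algebra $A_{k,n}$ of this block carries the Koszul grading of \cite{BGS}.

Put $A=\bigoplus_{k=0}^nA_{k,n}$, with primitive idempotents $e_a\in A_0$. We regard $L(a)$, $M(a)$ and $P(a)=Ae_a$ as graded $A$-modules with heads in degree zero. Let
$$m(a,c)=\sum_jq^j\dim\bigl(e_cM(a)\bigr)_j$$
be the graded multiplicity of $L(c)$ in $M(a)$. We use three standard facts.
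\begin{enumerate}[(O1)]
\item We have $m(a,a)=1$, and $m(a,c)=0$ unless $c\leq a$.
\item List the sequences $\geq c$ as $c=a^1,a^2,\ldots,a^l$, in any total order refining $\leq$. Then there is a graded filtration
$$P(c)=U_1\supseteq U_2\supseteq\cdots\supseteq U_{l+1}=0,\qquad U_t/U_{t+1}\cong m(a^t,c)\cdot M(a^t).$$
\item The kernel $U_2$ of $P(c)\to M(c)$ is generated in degree one.
\end{enumerate}
Fact (O1) is clear from the weights. Fact (O2) is BGG reciprocity, \cite[Theorems 3.10 and 3.11]{Hu}, in its graded form, \cite[Proposition 24]{MM}. The order can be prescribed because $\Ext^1_\cO(M(a),M(a'))=0$ unless $a<a'$, \cite[Proposition 3.1]{Hu}. Fact (O3) is the first step of the statement that Verma modules have linear projective resolutions, \cite[Theorem 4.1]{Ma}; see also \cite{BGS} and \cite{ADL}.

By (O1) the classes $[M(a)]$ form a basis of $\hat K(A)$. As in \cite{FKS} and \cite{FSS}, we identify $\hat K(A)$ with $\hat V_1^{\otimes n}$ by $[M(a)]=v_a$.

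\section*{Part II}
\section{Categorification of the projector}
Let $e=\sum_xe_x$, the sum over all sorted sequences. Put $B=eAe=\bigoplus_{k=0}^nA_{k,\bd}$.

\begin{definition}
The \emph{quotient functor} $\hat\pi:A\gmod\to B\gmod$ and its left adjoint, the \emph{inclusion functor} $\hat\iota$, are given on the $k$-th summand by
$$\hat\pi M=eM\langle-k(n-k)\rangle,\qquad \hat\iota N=Ae\otimes_BN\langle k(n-k)\rangle.$$
\end{definition}

The functor $\hat\pi$ is exact, and it kills $L(a)$ if and only if $a$ is not sorted. Up to shift, the $\hat\pi L(x)$ are the simple $B$-modules and the $\hat\pi P(x)$ are their projective covers. Since $eAe=B$ and $Ae\otimes_BBe_x=Ae_x$, we have
\begin{equation}\label{formal}
\hat\pi\hat\iota\cong\Id,\qquad \hat\iota\hat\pi P(x)\cong P(x).
\end{equation}

\begin{definition}
The \emph{standard module} $\Delta(\bar x)$ is the largest quotient of $\hat\pi P(x)$ whose composition factors are all shifts of modules $\hat\pi L(y)$ with $\bar y\leq\bar x$.
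\end{definition}

\begin{theorem}[Categorification theorem]\label{main}\hfill
\begin{enumerate}[(1)]
\item The functor $\hat p=\mL\hat\iota\circ\hat\pi$ is idempotent: $\hat p\hat p\cong\hat p$.
\item The functor $\mL\hat\iota$ maps $\Ddf(B)$ to $\Ddf(A)$, and $\hat\pi$ maps $\Ddf(A)$ to $\Ddf(B)$.
\item There is an isomorphism of $\mZ((q))$-modules $\Phi:\hat K(B)\to\hat V_\bd$ with $\Phi[\Delta(\bk)]=v_\bk$ for all $\bk$.
\item The functor $\mL\hat\iota$ induces $\iota$, that is $[\mL\hat\iota X]=\iota\Phi[X]$ for all $X\in\Ddf(B)$.
\item The functor $\hat\pi$ induces $\pi$, that is $\Phi[\hat\pi X]=\pi[X]$ for all $X\in\Ddf(A)$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{conventions}
We compare two conventions with those of \cite{FSS}. First, the quotient is taken there by the simple modules whose classes are killed by $\pi$. By (5) these are exactly the $L(a)$ with $a$ not sorted, so the categories and functors agree.

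Second, the head of $\Delta(\bk)$ lies here in degree $-k(n-k)$, where $k=\sum k_i$. In \cite[Definition 48]{FSS} it is placed in degree $-\prod k_i(d_i-k_i)$, which is the same for $r=1$. Part (4) determines $\Phi$, so ours is the only shift for which (3) and (4) both hold. For $\bd=(1,1)$ and $k=1$ the other shift would give $qv_a=v_a$.
\end{remark}

\section{Verma modules in the quotient and proof of the theorem}
The following lemma contains all the Lie theory in the proof.

\begin{lemma}\label{key}
For every $a$ we have $\hat\pi M(a)\cong\hat\pi M(a^-)\langle b(a)\rangle$. In particular, $m(a,x)=q^{b(a)}m(a^-,x)$ for every sorted $x$.
\end{lemma}

\begin{proof}
We use induction on $b(a)$. If $b(a)>0$, then $(a_i,a_{i+1})=(1,0)$ for some $i,i+1$ in one segment. Swapping these entries gives a sequence $c$ with $c^-=a^-$ and $b(c)=b(a)-1$. It suffices to show that $\hat\pi M(a)\cong\hat\pi M(c)\langle1\rangle$.

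Let $h_i$ be the coroot of the simple root $\alpha_i=a-c$, and let $f_i$ be a root vector of weight $-\alpha_i$. Let $v$ be the highest weight vector of $M(a)$. As $(a-\rho)(h_i)=0$, the vector $f_iv$ is singular. It defines an embedding $M(c)\hookrightarrow M(a)$, with cokernel $C$ say. Now $f_i$ kills the generator of $C$, and $\operatorname{ad}f_i$ is locally nilpotent on the enveloping algebra. So $f_i$ acts locally nilpotently on $C$. By $\mathfrak{sl}_2$-theory, every composition factor $L(a')$ of $C$ satisfies
$$0\leq(a'-\rho)(h_i)=a'_i-a'_{i+1}-1.$$
Hence $a'$ is not sorted, and $eC=0$.

It remains to find the degree of the embedding. No sequence lies strictly between $c$ and $a$, so we may take $a^2=a$ in (O2). Then $m(a,c)\cdot M(a)$ is a quotient of $U_2$, and so is generated in degree one by (O3). This says that $e_cM(a)$ is concentrated in degree one. The embedding sends the generator of the $A$-module $M(c)$ into $e_cM(a)$, so it is homogeneous of degree one.
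\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) Applying \eqref{formal} to complexes of projectives gives $\hat\pi\circ\mL\hat\iota\cong\Id$. Hence $\hat p\hat p\cong\hat p$.

\smallskip
(2) By Lemma \ref{resolution}, represent $X\in\Ddf(B)$ by a convergent complex $Q$ of projectives. As $A$ is non-negatively graded, $o(\hat\iota Q^i)\geq o(Q^i)$. So $\mL\hat\iota X=\hat\iota Q$ is convergent. The claim for $\hat\pi$ holds because $H^i(\hat\pi X)=\hat\pi H^iX$.

\smallskip
(5) By (O1), the classes $[\hat\pi M(x)]$ are unitriangular in the basis $[\hat\pi L(x)]$, so they form a basis of $\hat K(B)$. The vectors $\pi(v_x)=\beta_{\bar x}^{-1}v_{\bar x}$ form a basis of $\hat V_\bd$. We \emph{define} the isomorphism $\Phi$ by $\Phi[\hat\pi M(x)]=\pi(v_x)$. Lemma \ref{key} and \eqref{maps} give
$$\Phi[\hat\pi M(a)]=q^{b(a)}\pi(v_{a^-})=\pi(v_a)$$
for every $a$. By linearity, (5) holds for all modules. It follows for complexes by summing over the cohomology, since $\mZ((q))$-linear maps between free modules of finite rank commute with convergent sums.

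\smallskip
(4) By reciprocity (O2) and Lemma \ref{key},
\begin{equation}\label{proj}
[P(x)]=\sum_am(a,x)\,v_a=\sum_ym(y,x)\sum_{\bar a=\bar y}q^{b(a)}v_a=\sum_ym(y,x)\,\iota(v_{\bar y}).
\end{equation}
So $[P(x)]$ lies in the image of $\iota$ and is therefore fixed by $\iota\pi$. With \eqref{formal} and (5) we obtain
$$[\hat\iota\hat\pi P(x)]=[P(x)]=\iota\pi[P(x)]=\iota\Phi[\hat\pi P(x)].$$
This is (4) for projective $B$-modules. For general $X$, take the alternating sum over the terms of the convergent complex $Q$ used in (2).

\smallskip
(3) Every $a\geq x$ has $\bar a\geq\bar x$. In the filtration (O2) of $P(x)$ we may therefore list the sequences of type $\bar x$ first. This gives an exact sequence
$$0\longrightarrow U\longrightarrow P(x)\longrightarrow N\longrightarrow0,$$
where $N$ is filtered by shifts of the $M(a)$ with $\bar a=\bar x$, and $U$ by shifts of the $M(a)$ with $\bar a>\bar x$. The class of $N$ is the term $y=x$ of \eqref{proj}, namely $\iota(v_{\bar x})$. By (5), $\Phi[\hat\pi N]=\pi\iota(v_{\bar x})=v_{\bar x}$.

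It remains to see that $\hat\pi N=\Delta(\bar x)$. Let $\mathcal C$ be the category of graded $B$-modules whose composition factors are shifts of the $\hat\pi L(y)$ with $\bar y\leq\bar x$. By Lemma \ref{key}, $\hat\pi N$ is filtered by shifts of $\hat\pi M(x)$, so it lies in $\mathcal C$ by (O1). By the same lemma, $\hat\pi U$ is filtered by shifts of modules $\hat\pi M(y)$ with $\bar y>\bar x$. Each of these is a quotient of the projective cover of a simple module outside $\mathcal C$. So $\hat\pi U$ has no non-zero map to an object of $\mathcal C$. Thus $\hat\pi N$ is the largest quotient of $\hat\pi P(x)$ in $\mathcal C$.
\end{proof}

\begin{ex}
Let $\bd=(2)$ and $k=1$, as in \cite[Example 47]{FSS}. The only sorted sequence is $01$, and \eqref{proj} reads $[P(01)]=v_{01}+qv_{10}=\iota(v_1)$. Here $A_{1,\bd}=\mC[t]/(t^2)$ with $t$ in degree two, and $\hat pM(01)$ is the complex
$$\cdots\longrightarrow P(01)\langle4\rangle\longrightarrow P(01)\langle2\rangle\longrightarrow P(01).$$
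Its class is $(v_{01}+qv_{10})/(1+q^2)=\iota\pi(v_{01})$.
\end{ex}

\section*{Part III}
\section{Fractional Euler characteristics}
The Euler characteristic below is computed in \cite[Corollary 55]{FSS} from resolutions over cohomology rings of Grassmannians, which are complete intersections. It can be read off without knowing these rings.

\begin{corollary}[Inverse binomial coefficients]
The proper standard module $\blacktriangle=\hat\pi M(x)$ satisfies $[\Delta(\bar x)]=\beta_{\bar x}[\blacktriangle]$ and
$$\sum_{i,j}(-1)^iq^j\dim\Ext^i_{B\gmod}(\blacktriangle,\blacktriangle\langle j\rangle)=\frac1{\beta_{\bar x}}.$$
\end{corollary}

\begin{proof}
The first claim holds because $\Phi[\blacktriangle]=\beta_{\bar x}^{-1}v_{\bar x}$. Applying $\Phi^{-1}\pi$ to \eqref{proj} gives $[\hat\pi P(y)]=\sum_{z\geq y}m(z,y)[\Delta(\bar z)]$. So the $[\hat\pi P(y)]$ form a basis of $\hat K(B)$, and $[\Delta(\bar x)]$ is $[\hat\pi P(x)]$ plus a combination of the $[\hat\pi P(y)]$ with $y>x$.

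Let $\psi$ be the $\mZ((q))$-linear form on $\hat K(B)$ with
$$\psi[Q]=\sum_jq^j\dim\Hom(Q,\blacktriangle\langle j\rangle)$$
for projective modules $Q$. By (O1), $\psi[\hat\pi P(y)]=\delta_{x,y}$ for $y\geq x$, and so $\psi[\Delta(\bar x)]=1$. A convergent projective resolution of $\blacktriangle$ shows that the Euler characteristic is $\psi[\blacktriangle]=\beta_{\bar x}^{-1}$.
\end{proof}

\section{The quantum group action and uniqueness of the projector}
By \cite[Theorem 4.1]{FKS}, the generators $E,F,K^{\pm1}$ act on $\hat K(A)$ through exact functors $\hE,\hF,\hK^{\pm1}$. The first two are graded lifts of projective functors, so they preserve projective modules. The functor $\hK$ is the shift $\langle2k-n\rangle$ on the $k$-th block. We also use the universal property of the quotient functor, \cite{Ga}: an exact functor which kills the kernel of $\hat\pi$ is isomorphic to $G\hat\pi$ for an exact functor $G$.

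\begin{corollary}\label{action}
The functors $\hE,\hF,\hK^{\pm1}$ descend along $\hat\pi$ to exact endofunctors of $B\gmod$, and $\Phi$ intertwines the actions of $E,F,K^{\pm1}$.
\end{corollary}

\begin{proof}
A module vanishes if and only if its class does. So by Theorem \ref{main}(5), $\hat\pi M=0$ if and only if $\pi[M]=0$. As $\pi$ is an intertwiner, the functors preserve the kernel of $\hat\pi$ and hence descend. The second claim follows from (5), because the classes $[\hat\pi M]$ span $\hat K(B)$.
\end{proof}

Now let $\bd=(n)$. For $1\leq i<n$, the shifts of the $L(a)$ with $(a_i,a_{i+1})=(1,0)$ generate a Serre subcategory of $A\gmod$, the $i$-th graded parabolic category. Let $\epsilon_i$ be its inclusion, and let $Z_i$ take the largest quotient lying in it. The following is \cite[Theorem 70]{FSS}, where the last assertion is an additional hypothesis.

\begin{theorem}[Characterization of the projector]
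Up to isomorphism, $\hat\pi$ is the only non-zero exact functor $T:A\gmod\to B\gmod$ such that
\begin{enumerate}[(i)]
\item $\mL\hat\iota\circ T$ is idempotent,
\item $T$ commutes with $\hE$, $\hF$ and $\hK$ up to isomorphism,
\item $T\epsilon_i=0$ for all $i$.
\end{enumerate}
Moreover, $\mL Z_i\circ\hat p=0$ for all $i$.
\end{theorem}

\begin{proof}
The sorted sequences are $x_k=0^{n-k}1^k$, and $L(a)$ lies in one of the parabolic categories exactly when $a$ is not sorted. So $\hat\pi$ satisfies (iii). It satisfies (i) and (ii) by Theorem \ref{main} and Corollary \ref{action}. The values of $\hat p$ are complexes of sums of shifts of the $P(x_k)$, and $Z_iP(x_k)=0$. This proves the last assertion.

Let $T$ satisfy (i)--(iii). By (iii), $T\cong G\hat\pi$ with $G$ exact. Composing (i) with $\hat\pi$ on the left and $\mL\hat\iota$ on the right gives $G^2\cong G$. It is enough to show that $G$ is an equivalence, for then $G\cong\Id$.

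Put $P_k=\hat\pi P(x_k)$. Since $T$ commutes with $\hK$, the module $GP_0$ lies in the block $k=0$, whose algebra is $\mC$. So $GP_0\cong g\cdot P_0$ with $g\in\mN[q,q^{-1}]$. From $g^2=g$ we get $g\in\{0,1\}$. By \eqref{proj}, the projective module $\hE^kP(x_0)$ has class
$$E^k\iota(v_0)=[k]!\,\iota(v_k)=[k]!\,[P(x_k)].$$
Projective $A$-modules are determined by their classes, by (O1) and (O2). Hence $\hE^kP(x_0)\cong[k]!\cdot P(x_k)$. Applying $T$ and using (ii) gives $[k]!\cdot GP_k\cong g[k]!\cdot P_k$, and so $GP_k\cong g\cdot P_k$ by the Krull-Schmidt theorem. As $G$ is exact and non-zero, $g=1$.

Each block of $B$ has only one simple module up to shift. So $G$ kills no simple module and is therefore faithful. On morphisms between two projective modules it is an injection between spaces of the same finite dimension, hence a bijection. Thus $G$ is an autoequivalence of the category of projective modules. Being exact, it is an autoequivalence of $B\gmod$.
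\end{proof}

\begin{thebibliography}{CCM}
\bibitem[AS]{AS} P. Achar and C. Stroppel, \emph{Completions of Grothendieck groups}, Bull. Lond. Math. Soc. 45 (2013); arXiv:1105.2715.
\bibitem[ADL]{ADL} I. \'Agoston, V. Dlab and E. Luk\'acs, \emph{Quasi-hereditary extension algebras}, Algebr. Represent. Theory 6 (2003).
\bibitem[Ba]{Ba} E. Backelin, \emph{Representation of the category $\cO$ in Whittaker categories}, Internat. Math. Res. Notices (1997).
\bibitem[BGS]{BGS} A. Beilinson, V. Ginzburg and W. Soergel, \emph{Koszul duality patterns in representation theory}, J. Amer. Math. Soc. 9 (1996).
\bibitem[BFK]{BFK} J. Bernstein, I. Frenkel and M. Khovanov, \emph{A categorification of the Temperley-Lieb algebra and Schur quotients of $U(\mathfrak{sl}_2)$ via projective and Zuckerman functors}, Selecta Math. 5 (1999).
\bibitem[CCM]{CCM} C.-W. Chen, S.-J. Cheng and V. Mazorchuk, \emph{Whittaker categories, properly stratified categories and Fock space categorification for Lie superalgebras}, arXiv:2203.00541.
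\bibitem[CK]{CK} B. Cooper and V. Krushkal, \emph{Categorification of the Jones-Wenzl projectors}, Quantum Topol. 3 (2012); arXiv:1005.5117.
\bibitem[FKS]{FKS} I. Frenkel, M. Khovanov and C. Stroppel, \emph{A categorification of finite-dimensional irreducible representations of quantum $\mathfrak{sl}_2$ and their tensor products}, Selecta Math. 12 (2006).
\bibitem[FSS]{FSS} I. Frenkel, C. Stroppel and J. Sussan, \emph{Categorifying fractional Euler characteristics, Jones-Wenzl projector and $3j$-symbols}, Quantum Topol. 3 (2012); numbering as in arXiv:1007.4680.
\bibitem[Ga]{Ga} P. Gabriel, \emph{Des cat\'egories ab\'eliennes}, Bull. Soc. Math. France 90 (1962).
\bibitem[Hu]{Hu} J. Humphreys, \emph{Representations of semisimple Lie algebras in the BGG category $\cO$}, Grad. Stud. Math. 94, Amer. Math. Soc., 2008.
\bibitem[Ma]{Ma} V. Mazorchuk, \emph{Applications of the category of linear complexes of tilting modules associated with the category $\cO$}, Algebr. Represent. Theory 12 (2009); numbering as in arXiv:math/0501220.
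\bibitem[MM]{MM} V. Mazorchuk and R. Mr{\dj}en, \emph{BGG complexes in singular blocks of category $\cO$}, J. Pure Appl. Algebra 224 (2020); numbering as in arXiv:1907.04121.
\bibitem[Ro]{Ro} L. Rozansky, \emph{An infinite torus braid yields a categorified Jones-Wenzl projector}, Fund. Math. 225 (2014).
\bibitem[Sa]{Sa} A. Sartori, \emph{Categorification of tensor powers of the vector representation of $U_q(\mathfrak{gl}(1|1))$}, Selecta Math. 22 (2016); arXiv:1305.6162.
\bibitem[SaS]{SaS} A. Sartori and C. Stroppel, \emph{Categorification of tensor product representations of $\mathfrak{sl}_k$ and category $\cO$}, J. Algebra 428 (2015); arXiv:1407.4267.
\bibitem[We]{We} B. Webster, \emph{Tensor product algebras, Grassmannians and Khovanov homology}, arXiv:1312.7357.
\end{thebibliography}
\end{document}
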